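\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\bg{\bar g}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{The minimum degree Kruskal--Katona problem for triple systems at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<d<1/4$ we determine, up to $O(n)$, the smallest shadow of an $n$-vertex triple system with minimum degree at least $d\binom n2$. Together with the theorem of F\"uredi and Zhao for $d\ge1/4$, this settles the problem at all densities. In graph terms, for all $n\ge 2(t+1)$ we bound from below the size of an $n$-vertex graph in which each vertex lies in at least $\binom t2$ triangles. For integer $t$ the bound is tight up to $O(n)$, and it is exact for at least a third of the residues of $n$ modulo $t+1$. It follows that extremal graphs need not contain an isolated $K_{t+1}$, contrary to a suggestion of F\"uredi and Zhao.
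\end{abstract}

\maketitle

\section{Introduction}
The \emph{shadow} $\partial\F$ of a family $\F$ of $k$-sets consists of the $(k-1)$-sets that lie in at least one member of $\F$. By the Kruskal--Katona theorem \cite{Kat,Kru}, in the form given by Lov\'asz \cite{Lov}, $|\F|\ge\binom tk$ forces $|\partial\F|\ge\binom t{k-1}$ for real $t\ge k$. Prompted by a tiling problem studied in \cite{HZZ}, F\"uredi and Zhao \cite{FZ} asked what happens when one prescribes the minimum vertex degree $\delta(\F)$ instead of the size.

\begin{problem}[\cite{FZ}]\label{prob}
For $k\ge3$ and $0<d<1$, find the least value of $|\partial\F|$ over all $k$-uniform families $\F$ on $n$ vertices with $\delta(\F)\ge d\binom n{k-1}$.
\end{problem}

They solved this for dense triple systems.

\begin{theorem}[\cite{FZ}]\label{thm:FZ}
Let $1/4\le d<1$, let $d_0=(47-5\sqrt{57})/24\approx0.385$, and let $n$ be large. Up to $O(n)$, the answer to Problem~\ref{prob} for $k=3$ is $(4\sqrt d-2d-1)\binom n2$ if $d<d_0$, and $\bigl(\frac12+\sqrt{(4d-1)/12}\bigr)\binom n2$ if $d\ge d_0$.
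\end{theorem}

For $d<1/4$ they observed the lower bound $\sqrt d\binom n2-O(n)$, which disjoint cliques attain when $1/\sqrt d$ is an integer. To our knowledge no other case was settled. We determine the answer in the whole remaining range.

\begin{theorem}\label{thm:main}
Let $0<d<1/4$ and $a=\lfloor1/\sqrt d\rfloor$. Every triple system $\F$ on $n$ vertices with $\delta(\F)\ge d\binom n2$ satisfies
\[
|\partial\F|\ge\min\left\{\frac1{2a}+\sqrt{\frac{4d-a^{-2}}{12}},\ \ (a+1)d-\bigl((a+1)\sqrt d-1\bigr)^2\right\}\binom n2-O(n),
\]
and this is attained up to $O(n)$.
\end{theorem}

For $a=1$ the two expressions become those of Theorem~\ref{thm:FZ}.

\medskip
As in \cite{FZ}, we pass to the graph formed by the shadow. Call a graph \emph{$t$-admissible} if each of its vertices lies in at least $\binom t2$ triangles, and \emph{extremal} if it has the fewest edges among $t$-admissible graphs of its order. For $1\le m\le2$ and real $y$, put
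\[
h(m)=\frac m2+\sqrt{\frac{4-m^2}{12}},\qquad g(m)=m\bigl(h(m)-1\bigr),\qquad \vp(y)=y(1-y).
\]

\begin{theorem}\label{thm:G}
Let $t\ge2$ be real and $n\ge2(t+1)$. Write $n/(t+1)=a+b$, where $a$ is an integer and $0\le b<1$. Every $t$-admissible graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:main}
e(G)\ge\frac{tn}2+\frac{(t+1)^2}2\,\Lambda,\qquad\text{where}\quad \Lambda=\min\Bigl\{a\,g\Bigl(1+\frac ba\Bigr),\ \vp(b)\Bigr\}.
\end{equation}
For integer $t$ this is tight up to $O(n)$, with an absolute constant. For integer $t$ it is attained exactly whenever $\Lambda=\vp(b)$, in particular whenever $b\ge2/3$.
\end{theorem}

The second term in $\Lambda$ comes from $a+1$ copies of $K_{t+1}$, two of which overlap. The first comes from $a$ components of nearly \emph{equal} order, each a copy of the second construction of \cite{FZ}. F\"uredi and Zhao suggested that an extremal graph should consist of copies of $K_{t+1}$ and one further piece of order at most $2(t+1)$. This is not so.

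\begin{corollary}\label{cor}
Fix an integer $a\ge2$ and a real number $0<b_0\le0.6$. Let $t$ be a large integer and $n=\lfloor(a+b_0)(t+1)\rfloor$. A $t$-admissible graph on $n$ vertices with a component $K_{t+1}$ has $\Omega(n^2)$ more edges than an extremal graph.
\end{corollary}

Earlier work on $n>2(t+1)$ concerns integer $t$ and much larger $n$. Chakraborti and Loh \cite{CL} solved the case $t=2$. In \cite{FZ} it is shown that every extremal graph has a component $K_{t+1}$ once $n>(t+1)^2(t+2)/4$. Liu, Lu and Zhang \cite{LLZ1} lowered this threshold to $(1+\sqrt{928/33}+o(1))t^2$. In \cite{LLZ2} they proved that some extremal graph has such a component once $n>(t+1)^2/4+3t+1$, and extended this to hypergraphs. These results do not give the number of edges. Corollary~\ref{cor} also contrasts with the problem of maximizing the total number of triangles in a regular graph of odd degree, where all components but at most one are complete \cite{CGLTY}.

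\medskip
The proof of Theorem~\ref{thm:G} selects at most $a$ vertices of low degree whose neighborhoods overlap little. It distributes the other vertices among them, bounds the cost of each resulting cluster by means of $g$, and finishes with a convexity argument. The inequality for one cluster extends the minimum degree argument of \cite{FZ}. Counting with closed neighborhoods and repeated vertices is familiar from work on the Gan--Loh--Sudakov conjecture \cite{CD,Cha}, and the greedy selection is in the spirit of \cite{CL} and of the pivot algorithm in \cite{ACN}. Section~2 contains the proofs, and Section~3 lists what remains open.

\medskip
\noindent\textbf{Notation.} We write $N[v]$ for the closed neighborhood of $v$, and $y_+=\max\{y,0\}$. Terminating decimals in hypotheses and definitions are exact.

\section{Proofs of Theorem~\ref{thm:G} and Theorem~\ref{thm:main}}
We begin with the constructions, whose components are taken from \cite{FZ}.

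\begin{construction}\label{cons}
Let $t\ge2$ be an integer, and let $n,a,b$ be as in Theorem~\ref{thm:G}.
\begin{enumerate}
\item $G_1$ consists of $a-1$ isolated copies of $K_{t+1}$ and two more copies with $(1-b)(t+1)$ common vertices.
\item For $b\le2/3$, the graph $G_2$ has $a$ vertex-disjoint parts whose orders differ by at most one. A part of order $t+1$ is complete. For a larger part, of order $2q$ or $2q+1$, let
\[
r_0=\sqrt{((t+1)^2-q^2)/3},\qquad r=\min\{q,\lceil r_0\rceil+1\}.
\]
Join two copies of $K_q$ by an $r$-regular bipartite graph, and duplicate one vertex if the order is odd.
\end{enumerate}
\end{construction}

The graph $G_1$ is $t$-admissible and $2e(G_1)=tn+(t+1)^2\vp(b)$. In $G_2$ we have $q\le t+1\le2q$. If $r=q$, the two cliques form $K_{2q}$. Otherwise $r(r-1)\ge r_0^2$, and every vertex lies in at least $\binom{q-1}2+3\binom r2\ge\binom t2$ triangles. All degrees in $G_2$ are at most $(t+1)h(1+b/a)+O(1)$, so
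\begin{equation}\label{eq:G2}
2e(G_2)\le tn+(t+1)^2a\,g(1+b/a)+O(n).
\end{equation}

Next we collect the properties of $g$ that we need. Differentiation gives
\[
g'(m)=m-1+\frac{2-m^2}{\sqrt{3(4-m^2)}},\quad
g''(m)=1-\frac{m(6-m^2)}{\sqrt3\,(4-m^2)^{3/2}},\quad
g'''(m)=\frac{-8\sqrt3}{(4-m^2)^{5/2}}.
\]
Thus $g'''$ is negative and decreasing on $[1,2)$. Since $g''(4/3)>0$, the function $g$ is strictly convex on $[1,4/3]$. Since $g'(1)=1/3$ and $g'(5/3)>0.26$, we have $g'>0.22$ on $[1,5/3]$. Also $h$ increases on $[1,\sqrt3]$, and
\begin{equation}\label{eq:values}
g(1)=0,\qquad g(1.307)<0.386\cdot0.307,\qquad g(1.61)>0.2375,\qquad 1.147<h(1.61)<1.148.
\end{equation}
Let $\bg$ equal $0$ on $[0,1]$ and $g$ on $[1,1.61]$, and let it continue linearly with slope $0.22$ beyond $1.61$. Then $\bg\le g$ on $[1,5/3]$.

\begin{fact}\label{fact}
Suppose $F(0)=F'(0)=0$ and $F'$ is concave on $[0,y_0]$. Then $F\ge\min\{0,F(y_0)\}$ on $[0,y_0]$. If $F(y_0)>0$, then $F>0$ on $(0,y_0]$.
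\end{fact}

Indeed, $F'(y)/y$ is nonincreasing, so $F$ first increases and then decreases. Write $\gamma(y)=g(1+y)$. By convexity and \eqref{eq:values}, $\gamma(y)\le0.386y$ for $0\le y\le0.307$. Fact~\ref{fact} with $y_0=0.61$ now gives
\begin{equation}\label{eq:gamma}
\gamma(y)>y/3\quad\text{and}\quad\gamma(y)>2\gamma(y/2)\qquad\text{for }0<y\le0.61.
\end{equation}

\begin{proposition}\label{pro:convex}
Let $a\ge2$ be an integer and $0\le b<1$.
\begin{enumerate}
\item[(i)] $\Lambda\le0.386b$ and $\Lambda\le\vp(0.386)<0.2371$. If $b\ge2/3$, then $\Lambda=\vp(b)$.
\item[(ii)] If $\Gamma\ge0$ and at most $a$ nonnegative numbers $m_i$ have sum at least $a+b+\Gamma$, then $\sum\bg(m_i)\ge\Lambda+0.22\,\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), use $a\gamma(b/a)\le0.386b$ when $b\le0.614$, and $\Lambda\le\vp(b)$ otherwise. If $b\ge2/3$, then $a\gamma(b/a)\ge b/3\ge\vp(b)$.

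For (ii), note that $\sum(m_i-1)_+\ge b+\Gamma$ and that $\bg$ has slope at least $0.22$ on $[1,\infty)$. So it suffices to show $\sum\bg(1+y_i)\ge\Lambda$ for nonnegative $y_1,\dots,y_a$ with sum $b$. By (i) and \eqref{eq:values} we may assume that all $y_i<0.61$. If $b\ge2/3$, then \eqref{eq:gamma} gives $\sum\gamma(y_i)\ge b/3\ge\Lambda$.

Let $b<2/3$. If all $y_i\le1/3$, Jensen's inequality applies. Otherwise exactly one of them, say $y_1$, exceeds $1/3$. Put $S=y_1+y_2$. Fact~\ref{fact}, applied to $\gamma(S/2+y)+\gamma(S/2-y)-2\gamma(S/2)$, shows that
\[
\gamma(y_1)+\gamma(y_2)\ge\min\{2\gamma(S/2),\gamma(S)\}.
\]
Here $\gamma(S)>\Lambda$ if $S>0.61$, and $\gamma(S)>2\gamma(S/2)$ otherwise. Hence either we are done, or we may replace $y_1$ and $y_2$ by $S/2$ and apply Jensen's inequality.
\end{proof}

The next proposition will bound the cost of one cluster. For $1\le D\le1.148$ let
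\[
\kappa(D)=\tfrac12\bigl(D+\sqrt{4-3D^2}\bigr)
\]
be the larger root of $y(D-y)=D^2-1$. On this interval $\kappa(D)>0.68>7D/12$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:kappa}
\kappa(D)+(D-1)\le1,\qquad \kappa(D)+2.5(D-1)\le\sqrt{13}-2.5<1.11.
\end{equation}

\begin{proposition}\label{pro:cluster}
Let $1\le D\le1.148$, $P=D^2-1$ and $7D/12\le\theta\le\kappa(D)$. Suppose that $\rho,Y,Y'\ge0$ satisfy
\begin{equation}\label{eq:hyp}
P+Y\ge\theta(D-\theta)\qquad\text{and}\qquad P+Y+2.5\,Y'\ge\rho\theta.
\end{equation}
Then, with $m=D+\rho$, we have $(D-1)m+Y+Y'\ge\bg(m)$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa(D)$ and, when $m\le2$, $h=h(m)$. Note that $g(m)=(D-1)m+m(h-D)$. As $h$ is the larger root of $m^2-3my+3y^2=1$, we have
\begin{equation}\label{eq:id}
\rho(D-\rho)-P=1-(m^2-3mD+3D^2)=3(h-D)(h-\rho).
\end{equation}
If $m\le1.61$, then $3(h-\rho)-m\ge3h+3-4m>0$, because $3h(m)-4m$ decreases and $h(1.61)>1.147$. If $\rho\le5D/12$ and $h\ge D$, then $3(h-\rho)\ge7D/4>m$. Therefore
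\begin{equation}\label{eq:FZ}
\rho(D-\rho)-P\ge m(h-D)\qquad\text{if $h\ge D$ and either $m\le1.61$ or $\rho\le5D/12$.}
\end{equation}

\smallskip
\noindent\textbf{Case 1:} $\rho\le D-\theta$. Then $\rho\le D-\theta\le5D/12$ and $m<5/3$. By \eqref{eq:hyp} and \eqref{eq:FZ},
\[
Y\ge\bigl(\rho(D-\rho)-P\bigr)_+\ge m(h-D),
\]
as required.

\smallskip
\noindent\textbf{Case 2:} $\rho\ge D-\theta$. By \eqref{eq:hyp},
\[
Y+Y'\ge\Psi:=0.4\rho\theta+0.6\,\theta(D-\theta)-P.
\]
We show that $(D-1)m+\Psi\ge\bg(m)$. The left side grows with $\rho$ at a rate of at least $0.4\theta>0.22$, so we may assume that $m\le1.61$ or $\rho=D-\theta$. Then $D-\kappa\le\rho<\kappa$, so $h\ge D$ by \eqref{eq:id}. It suffices to prove $\Psi\ge m(h-D)$. For $\theta=D-\rho$ this is \eqref{eq:FZ}. Since $\Psi$ is concave in $\theta$, only the value $\theta=\kappa$ remains.

Put $\rho_0=D-\kappa$ and $\eta=\rho-\rho_0\ge0$. For $\theta=\kappa$ we have $\Psi=0.4\kappa\eta$, so we need $h\le D':=D+0.4\kappa\eta/m$. As $D'\ge m/2$, this follows from $m^2-3mD'+3D'^2\ge1$. By \eqref{eq:id} the latter reads $3(D'-D)(D'-\rho)\ge\eta(\kappa-\rho)$. So it is enough to show
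\[
1.2\,\kappa\,(\kappa-\eta+0.4\kappa\eta/m)\ge m(\kappa-\rho_0-\eta),\qquad\text{where } m=\kappa+2\rho_0+\eta.
\]
This inequality is homogeneous in $\kappa,\rho_0,\eta$, so let $\kappa=1$. Using $1/m\ge\frac49(3-m)$, we find that the difference of the two sides is at least
\[
\tfrac15-\rho_0-\tfrac{58}{75}\eta+2\rho_0^2+\tfrac{193}{75}\rho_0\eta+\tfrac{59}{75}\eta^2
\ \ge\ \tfrac15\bigl(1-\tfrac52\rho_0-\tfrac{29}{15}\eta\bigr)^2\ge0.\qedhere
\]
\end{proof}

We now normalize the graph problem. Let $G$ be a $t$-admissible graph on a set $V$ of $n$ vertices. Regard each vertex as its own neighbor, and give it weight $1/(t+1)$. \emph{Until the end of the proof of Theorem~\ref{thm:G}, $|S|$ denotes the weight of $S\subseteq V$, and integrals are sums with respect to this weight.} Thus $|V|=a+b$. Put
\[
d_S(v)=|N[v]\cap S|,\qquad e(S,T)=\int_Sd_T(v),\qquad x_v=d_V(v)-1,\qquad X(S)=\int_Sx_v,
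\]
and $X=X(V)$. Then $X=(2e(G)-tn)/(t+1)^2$, so \eqref{eq:main} says that $X\ge\Lambda$.

Every vertex $v$ has degree at least $t$ in $G$. Hence $N[v]$ spans at least $t(t-1)+3t+1=(t+1)^2$ ordered adjacent pairs, loops included. That is,
\begin{equation}\label{eq:T}
x_v\ge0\qquad\text{and}\qquad e(N[v],N[v])\ge1\qquad\text{for all }v\in V.
\end{equation}
For two vertices $v,u$, let $A=N[v]\setminus N[u]$, $B=N[u]\setminus N[v]$ and $C=N[v]\cap N[u]$. Adding \eqref{eq:T} for $v$ and $u$ gives
\begin{equation}\label{eq:two}
2e(C,A\cup B\cup C)+e(A,A)+e(B,B)\ge2.
\end{equation}

Given vertices $v_1,\dots,v_k$, write $N_i=N[v_i]$, $x_i=x_{v_i}$ and $D_i=|N_i|=1+x_i$. Let $\mu(w)$ be the number of sets $N_i$ containing $w$. The \emph{overlap} of these sets is $\int(\mu-1)_+=\sum D_i-|\bigcup N_i|$. The next proposition shows that overlap is expensive.

\begin{proposition}\label{pro:overlap}
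Let $A_i=\{w\in N_i:\mu(w)=1\}$, $o_i=|N_i\setminus A_i|$, $L_i=\{w\in A_i:x_w<x_i\}$ and
\[
\lambda_i=\int_{L_i}\bigl(o_i+x_i-x_w-d_{V\setminus A_i}(w)\bigr)_+ .
\]
Then twice the overlap equals $\sum o_i+\int(\mu-2)_+$, and
\begin{equation}\label{eq:overlap}
2X\ge\sum_i\bigl(\vp(o_i)+x_i^2-\lambda_i\bigr)+\bigl(1-|\{\mu\ge3\}|\bigr)\int(\mu-2)_+ .
\end{equation}
\end{proposition}

\begin{proof}
The first statement holds because $\sum o_i=\int_M\mu$, where $M=\{\mu\ge2\}$. Let $\mu(w,z)$ count the sets $N_i$ that contain both $w$ and $z$, and put
\[
J=\iint(\mu(w,z)-2)_+\le|\{\mu\ge3\}|\int(\mu-2)_+ .
\]
Summing \eqref{eq:T} over $v_1,\dots,v_k$ gives
\[
k\le\sum_ie(A_i,A_i)+2\int_M(1+x_w)+J.
\]
For $w\in A_i\setminus L_i$ we have $2(1+x_w)-d_{A_i}(w)\ge2D_i-|A_i|=D_i+o_i$. For $w\in L_i$ the left side equals $1+x_w+d_{V\setminus A_i}(w)$, which falls short of $D_i+o_i$ by at most the integrand in $\lambda_i$. Since $|A_i|=D_i-o_i$, the set $U=\bigcup N_i$ satisfies
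\[
2\int_U(1+x_w)\ge\sum_i\bigl(1+D_i^2-o_i^2-\lambda_i\bigr)-J.
\]
Subtracting $2|U|=2\sum D_i-\sum o_i-\int(\mu-2)_+$ yields \eqref{eq:overlap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
The statements on tightness follow from Construction~\ref{cons}, \eqref{eq:G2} and Proposition~\ref{pro:convex}(i). For the lower bound, suppose that $X<\Lambda$. In particular $2X<0.475$. Let $s\in(0,1/2]$ satisfy $\vp(s)=\Lambda$. Then $s\le0.386$ and $s\le1-b$.

We scan the vertices in order of nondecreasing $x_u$ and select some of them as \emph{centers}. When $u$ is reached, let $U_u$ be the union of the closed neighborhoods of the centers selected so far, and let $c_u=d_{U_u}(u)$. If $u\in U_u$, we pass over $u$. Otherwise we call $u$ \emph{rich} if
\[
c_u+x_u\ge1\qquad\text{or}\qquad c_u+2.5x_u\ge1.11,
\]
and proceed as follows.
\begin{itemize}
\item If $u$ is rich or $c_u+x_u\ge0.61$, then $u$ is a \emph{satellite}.
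\item If $u$ is not a satellite and $x_u<0.148$, then $u$ is a center.
\item In the remaining case the scan \emph{stops} at $u$. We let $W$ consist of $u$ and all later vertices outside $U_u$.
\end{itemize}
If the scan never stops, put $W=\emptyset$. Since $X\ge0.148|W|$, we have $|W|<1.61$. The first vertex has $x_u\le X/2<0.148$, so it is a center.

Let $v_1,\dots,v_k$ be the centers in order of selection. Let $U=\bigcup N_i$, and let $\sigma$ be the overlap of the sets $N_i$. Let $R$ be the set of satellites, $L=R\cap U$ and $\ell=|L|$. Then $V$ is the disjoint union of $U\setminus L$, $R$ and $W$. The following statements are immediate from the definitions.
\begin{enumerate}
\item[(A)] A satellite $z$ with $x_z\le1/3$ has $c_z+x_z\ge0.61$.
\item[(B)] If $z$ is rich, $u\notin U_u$ is not rich, and $x_z\le x_u$, then $c_z+x_z\ge c_u+x_u$.
\item[(C)] A satellite in $N_i$ precedes $v_i$. So if $w,z$ are satellites and $w\in U_z$, then $w$ precedes $z$.
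\item[(D)] Each $w\in U\setminus L$ lies in some $N_i$ with $x_i\le x_w$.
\end{enumerate}

We shall twice apply Proposition~\ref{pro:overlap} to a scanned vertex $u\notin U_u$ that is not rich, together with the centers preceding it. In this situation $u$ has $o_u=c_u$. Each $w\in L_i$ is a satellite, and $U_w$ is disjoint from $A_i$, so $d_{V\setminus A_i}(w)\ge c_w$. By (A) and (B), every member of the list, including $u$, satisfies
\begin{equation}\label{eq:lambda}
\lambda_i\le|L_i|\,(o_i+x_i-0.61)_+ .
\end{equation}
As $|L_i|\le1+x_i-o_i$, it follows that
\begin{equation}\label{eq:term}
\vp(o_i)+x_i^2-\lambda_i\ge
\begin{cases}
\vp(o_i)&\text{if }o_i+x_i\le0.61,\\
0.61(1-o_i)-0.39x_i&\text{if }o_i+x_i\ge0.61.
\end{cases}
\end{equation}

\medskip
\noindent\textbf{Step 1:} \emph{We have $\sigma<s$ and $k\le a$. If $W\ne\emptyset$, then $k\le a-1$.}

Let $u$ be a center or the stopping vertex. We show by induction that $N[u]$ and the neighborhoods of the earlier centers have overlap less than $s$. This suffices, because $a+1$ sets of weight at least $1$ in $V$ have overlap at least $1-b\ge s$.

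Suppose that the earlier centers have overlap less than $s$, and that adding $u$ gives overlap $\sigma'\ge s$. Apply Proposition~\ref{pro:overlap}, noting that $|\{\mu\ge3\}|<s$. Put $\bar c=0.61-\min\{x_u,0.148\}$. Then $\max\{c_u,0.462\}\le\bar c\le0.61$, and $x_i\le0.61-\bar c$ for each earlier center.

First assume that all $o_i\le\bar c$. Let $\bar o$ be the largest of $s$, $c_u$ and the $o_i$. Then $s\le\bar o\le\min\{\sigma',0.61\}$. By \eqref{eq:overlap} and \eqref{eq:term},
\[
X\ge(1-\bar o)\sigma'\ge\vp(\bar o)\ge\vp(s)=\Lambda,
\]
a contradiction.

Now assume that some earlier center has $o_j>\bar c$, and put $\tau=o_j-c_u>0$. Let $\psi$ agree with $\vp$ on $[0,\bar c]$ and continue linearly with slope $-0.61$. By \eqref{eq:term}, each earlier center contributes at least $\psi(o_i)$ to \eqref{eq:overlap}. Moreover
\[
\psi(y)\ge0.61\min\{y,\ 0.772-y\}\qquad\text{for }y\ge0.
\]
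The earlier centers other than $v_j$ satisfy $\sum o_i\ge\tau$. Each of them also satisfies
\[
o_i+o_j\le|\{\mu\ge2\}|+|N_i\cap N_j|\le c_u+2s,
\]
so $o_i\le0.772-\tau$. Together they therefore contribute at least $0.61\tau$. Hence
\[
2X\ge\vp(c_u)+\psi(o_j)+0.61\tau=\vp(c_u)+\vp(\bar c)+0.61(\bar c-c_u)\ge2\vp(\bar c)>0.475,
\]
where we used $\vp(\bar c)-\vp(c_u)=(\bar c-c_u)(1-\bar c-c_u)$. This is again a contradiction.

\medskip
\noindent\textbf{Step 2:} \emph{We have $2\sigma+\ell<0.44$. In particular $\sigma<0.22$.}

Put $\xi=\sum x_i$ and $R'=R\setminus U$, so that $|U|=k+\xi-\sigma$. We bound $X(U)$ in two ways.

Add the sets $N_i$ one at a time and use \eqref{eq:T}. This shows that the ordered adjacent pairs lying inside some $N_i$ have total weight at least $k-\sigma^2$. By (A) and (C), each $z\in L$ has neighbors in $U_z$ of weight at least $0.61-x_z-\sigma$ that share no set $N_i$ with $z$. By (C), no such edge arises from both of its ends. Counting also the edges from $U$ to $R'$, we get
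\begin{equation}\label{eq:edge}
X(U)\ge\sigma-\sigma^2-\xi+\int_{R'}c_z+2\int_L(0.61-\sigma-x_z).
\end{equation}
On the other hand, (D) and $x_i<0.148$ give
\begin{equation}\label{eq:deg}
X(U)\ge\xi-0.148\sigma-\int_L(0.148-x_z).
\end{equation}
Add \eqref{eq:edge} and $1.61$ times \eqref{eq:deg}, and then add $2.61X(R'\cup W)$ to both sides. Every satellite has $c_z+2.61x_z\ge0.61$, every $z\in L$ has $x_z<0.148$, and $|R'|=a+b-|W|-k-\xi+\sigma$. Thus
\[
2.61X\ge\sigma(1.37-\sigma)+(0.92-2\sigma)\ell+0.61(a+b-k-|W|)+0.386|W|.
\]
By Step 1 and $|W|<1.61$, the last two terms add up to at least $0.61b$. By Proposition~\ref{pro:convex}(i),
\[
2.61X-0.61b\le(2.61-0.61/0.386)X<0.245.
\]
Hence $\sigma(1.37-\sigma)+(0.92-2\sigma)\ell<0.245$. As $\sigma<0.386$, this forces $\sigma<0.22$. If $\ell\ge0.44-2\sigma$, the left side is at least $0.4048-1.35\sigma+3\sigma^2>0.25$, which is impossible.

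\medskip
Say that a satellite $z$ is \emph{close} to a center $v_i$ if $v_i$ precedes $z$ and
\begin{equation}\label{eq:close}
d_{N_i}(z)+\tfrac34(x_z-x_i)\ge\tfrac7{12}D_i.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{Every satellite is rich or is close to some center.}

Let $u$ be the first satellite for which this fails. In this step we consider only the centers preceding $u$. Put $p=x_u$ and $\tau=1-c_u-p$. As $u$ is a satellite and is not rich,
\begin{equation}\label{eq:u}
c_u+p\ge0.61,\qquad p<0.444-0.4c_u,\qquad \tau>(1.5p-0.11)_+ .
\end{equation}
In particular $p<1/3$ and $0.276<c_u<1$. Let $c=\max_id_{N_i}(u)$.

\smallskip
\noindent\textbf{Case 1:} $c\le5/12$.

Apply Proposition~\ref{pro:overlap} to $u$ and the earlier centers. Write the largest $o_i$ among the centers as $c+\eps$. For the corresponding $i$, a part of $N_i\setminus N[u]$ of weight at least $\eps$ is covered by the neighborhoods of two centers. Hence $0\le\eps\le\sigma$, and $\sum o_i\ge c_u+2\eps$, where the sum is over the centers. The sets $L_i$ of the centers are disjoint subsets of $L$, so \eqref{eq:lambda} gives $\sum\lambda_i\le\ell\eps$. We use \eqref{eq:term} for $u$, and then \eqref{eq:u} and Step 2:
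\begin{align*}
2X&\ge0.61(1-c_u)-0.39p+(1-c-\eps)(c_u+2\eps)-\ell\eps\\
&=0.61-0.39p+(0.39-c)c_u+\eps(2-2c-c_u-2\eps-\ell)\\
&>0.436+(0.546-c)c_u+\eps(0.72-c_u).
\end{align*}
Recall that $c\le\min\{c_u,5/12\}$. If $c_u\le0.72$, the last two terms add up to at least $0.053$. Otherwise they add up to at least $0.129c_u-0.22(c_u-0.72)>0.067$. Thus $2X>0.489$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} $c>5/12$.

Let $v$ be a center attaining $c$. Put $x=x_v$, $y=p-x\ge0$ and $p'=\min\{p,0.148\}$. Define $A,B,C$ as in \eqref{eq:two}, and let $H=A\cup B\cup C$. Below, $j$ ranges over the other centers preceding $u$, and $U'=\bigcup_jN_j$. Put $f=|B\cap U'|$ and $f_0=|C\cap U'|$. Then
\[
c_u=c+f,\qquad |A|=1+x-c,\qquad |B|=1+p-c=f+\tau+2p.
\]
Define
\[
\alpha(w)=\sum_{j:\,w\in N_j}\bigl(d_{N_j}(w)-1+x_j\bigr),\qquad
\beta(w)=\begin{cases}
2d_H(w)-2&w\in C,\\
d_A(w)-|A|+2x&w\in A,\\
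d_B(w)-|B|+2p&w\in B,\\
0&w\notin H.
\end{cases}
\]
By \eqref{eq:T} we have $\int\alpha\ge0$, and by \eqref{eq:two} we have $\int\beta\ge2\vp(c)+x^2+p^2$.

We redistribute $2x_w-\alpha(w)-\beta(w)$ along edges. Let $z\in(A\cup B)\setminus U'$ be a satellite preceding $u$. Its \emph{donors} are its neighbors in $(U_z\cap U')\setminus C$ that do not lie in the same one of $A,B$ as $z$. Let $\pi^+(z)$ be the weight of the donors of $z$, and let $\pi^+$ vanish at all other vertices. Let $\pi^-(w)$ be the weight of the vertices that have $w$ as a donor. Put
\[
r(w)=2x_w-\alpha(w)-\beta(w)+\pi^+(w)-\pi^-(w).
\]
Since $\int\pi^+=\int\pi^-$,
\begin{equation}\label{eq:r}
2X\ge2\vp(c)+x^2+p^2+\int r.
\end{equation}
Clearly $r\ge0$ on $V\setminus(H\cup U')$ and on $C\setminus U'$. Four kinds of vertices remain.

\smallskip
\emph{(a) $w\in U'\setminus C$.} Let $Z$ be the one of $A,B$ that contains $w$, or $Z=\emptyset$ if neither does. We claim that
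\[
Q:=\alpha(w)+\pi^-(w)+d_{Z\setminus U'}(w)\le
\begin{cases}2x_w+p'-x&\text{if }Z=A,\\ 2x_w&\text{otherwise.}\end{cases}
\]
The last two terms of $Q$ count disjoint sets of neighbors of $w$ outside $U'$. So if $w$ lies in two or more sets $N_j$, then $Q\le1+x_w+\sigma-2\cdot0.852<x_w$.

Suppose $w$ lies in just one set $N_j$. Then $Q\le x_w+x_j$, and we may assume $x_w<x_j$. If $w$ is not a satellite, then it was passed over because of $v$. In that case $w\in A$ and $x_w\ge x$, and the claim holds. If $w$ is a satellite, its neighbors in $U_w\setminus N_j$ are not counted in $Q$. Indeed, $U_w\cap Z\subseteq U'$, and by (C) the vertex $w$ is not a donor of any vertex of $U_w$. By (A), we get $Q\le x_w+x_j-(0.61-x_w-\sigma)\le2x_w$. This proves the claim.

Since $|A\cap U'|\le\sigma$, the claim gives
\[
r\ge0\ \text{ on }U'\setminus H,\qquad r\ge\tau\ \text{ on }B\cap U',\qquad r\ge0.78-c-p'\ \text{ on }A\cap U'.
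\]

\emph{(b) $w\in C\cap U'$.} Here $r(w)=2d_{V\setminus H}(w)-\alpha(w)$. The overlap of the sets $N_j$ plus $|N[v]\cap U'|$ is at most $\sigma$. Hence $\alpha(w)\le d_{V\setminus H}(w)+f+\sigma-1+p'$, and so $r(w)\ge0.78-p'-f$. This is positive because $f+p<1-c$.

\smallskip
\emph{(c) $z\in A\setminus U'$.} We have $r(z)\ge2(x_z-x)+\pi^+(z)$. If $x_z<x$, then $z$ is a satellite preceding $v$, and $\pi^+(z)\ge0.61-x_z-\sigma$ by (A). In either case $r(z)\ge0$.

\smallskip
\emph{(d) $z\in B\setminus U'$.} The definition of $\beta$ gives the two bounds
\begin{equation}\label{eq:B}
r(z)\ge2(x_z-p)+\pi^+(z),\qquad r(z)\ge x_z+d_{V\setminus B}(z)-p-c.
\end{equation}
So $r(z)\ge0$ if $x_z\ge p$. Otherwise $z$ is a satellite preceding $u$, and by the choice of $u$ one of the following holds.
\begin{itemize}
\item $z$ is rich. Then $d_{V\setminus B}(z)\ge c_z-f$, so $r(z)\ge0$ by (B) and the second bound in \eqref{eq:B}.
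\item $z$ is close to $v$. As $u$ is not close to $v$, we have $d_{N[v]}(z)>c+\frac34(p-x_z)$. As $x_z\ge x$, the second bound gives $r(z)\ge-y/4$.
\item $z$ is close to some $v_j$. Then $d_{N_j}(z)\ge\frac7{12}-x_z$, so $\pi^+(z)\ge\frac7{12}-x_z-f-f_0$. The first bound gives $r(z)\ge\frac7{12}-f-f_0-2p$.
\end{itemize}

Since $|B\setminus U'|=\tau+2p$, (a)--(d) yield
\begin{align}
\int r&\ge f\tau+f_0(0.78-p'-f)-(\tau+2p)\max\bigl\{\tfrac y4,\ f+f_0+2p-\tfrac7{12}\bigr\}-0.22(c+p'-0.78)_+\notag\\
&\ge\min\bigl\{-\tfrac14|B|y,\ \Xi\bigr\}-0.22(c+p'-0.78)_+,\label{eq:sum}
\end{align}
where
\[
\Xi=\tfrac7{12}\tau-2p\bigl(|B|-\tfrac7{12}\bigr)+f_0(0.78-p'-|B|).
\]

Suppose first that $c\le7/12$. Then $2\vp(c)>0.486$, $|B|<\frac7{12}+p$, and the last term of \eqref{eq:sum} vanishes. We have $p^2-\frac14|B|y\ge\frac34p^2-\frac7{48}p>-0.008$. By \eqref{eq:u} and $f_0\le\sigma$,
\[
p^2+\Xi\ge\tfrac7{12}(1.5p-0.11)_+-p^2-0.22(2p-0.19)_+>-0.006.
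\]
For the last inequality, note that the middle expression is concave on $[0,11/150]$ and on $[11/150,1/3]$, and check the three endpoints. Now \eqref{eq:r} gives $2X>0.478$, a contradiction.

Suppose next that $c>7/12$. Then $p<0.211$ and $|B|<\frac5{12}+p<0.63$, so the last term of $\Xi$ is nonnegative. The middle term of $\Xi$ is negative only if $p>1/6$, and then it exceeds $-0.02$ while $\tau>0.14$. Hence $\Xi\ge0$. As $u$ is not close to $v$, we have $\frac7{12}<c<\frac7{12}(1+x)-\frac34y$. Since $\vp'\le-1/6$ on $[7/12,1]$, it follows that
\[
2\vp(c)\ge2\vp\bigl(\tfrac7{12}(1+x)\bigr)+\tfrac y4,\qquad c+p'<\tfrac7{12}+\tfrac{19}{12}x+\tfrac y4.
\]
We substitute these bounds in \eqref{eq:r} and \eqref{eq:sum}. The terms in $y$ may be dropped because $0.63+0.22<1$, and $x^2+p^2\ge2x^2$. Thus
\[
2X\ge\tfrac{35}{72}-\tfrac7{36}x+\tfrac{95}{72}x^2-0.22\bigl(\tfrac{19}{12}x-0.196\bigr)_+ .
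\]
The first three terms add up to more than $0.478$ for every $x$. On the part of $[0,0.148]$ where the last term is nonzero, the right side decreases, and at $x=0.148$ it exceeds $0.477$. This contradiction completes Step 3.

\medskip
\noindent\textbf{Step 4:} \emph{Forming the clusters.}

We divide each satellite $z$ among the centers preceding it, in shares $\omega_i(z)\ge0$ with sum $1$. We also \emph{allot} some adjacent pairs $(z,w)$ with $w\in U_z$ to these centers.
\begin{itemize}
\item If $z$ is not rich, choose one center $v_i$ to which it is close. Put $\omega_i(z)=1$, and allot to $v_i$ all adjacent pairs $(z,w)$ with $w\in N_i$.
\item If $z$ is rich, allot each adjacent pair $(z,w)$ with $w\in U_z$ to the first center $v_i$ with $w\in N_i$. Let $\omega_i(z)$ be the proportion of these pairs allotted to $v_i$. If $c_z=0$, put $\omega_1(z)=1$.
\end{itemize}
For $w\in N_i$, let $q_i(w)$ be the weight of the satellites $z$ for which $(z,w)$ is allotted to $v_i$. These satellites lie outside $N_i$. Put
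\[
\rho_i=\int_R\omega_i,\qquad Y_i'=\int_R\omega_i(z)(x_z-x_i)\ge0,\qquad P_i=D_i^2-1.
\]
Let $\theta_i$ be the least of $\kappa(D_i)$ and the numbers $d_{N_i}(z)+2.5(x_z-x_i)$, where $z$ runs over the satellites that are not rich and have $\omega_i(z)=1$. By \eqref{eq:close}, $\theta_i\ge7D_i/12$. By \eqref{eq:kappa}, a rich $z$ with $\omega_i(z)>0$ has $c_z+2.5(x_z-x_i)\ge\kappa(D_i)$. Therefore
\begin{equation}\label{eq:q}
\int_{N_i}q_i+2.5\,Y_i'\ge\rho_i\theta_i.
\end{equation}

If $\theta_i<\kappa(D_i)$, let $u_i$ be a satellite attaining $\theta_i$, and let $B_i=N[u_i]\setminus N_i$. Otherwise let $B_i=\emptyset$. From now on $\mu$ refers to $N_1,\dots,N_k$. For $w\in N_i$ define
\[
q_i'(w)=\begin{cases}d_{B_i}(w)&\text{if }\mu(w)=1,\\ \min\{d_{B_i}(w),\ \frac7{12}+x_i\}&\text{if }\mu(w)\ge2,\end{cases}
\]
and
\[
y_i(w)=\bigl(d_{N_i}(w)-D_i+\max\{q_i(w),q_i'(w)\}\bigr)_+,\qquad Y_i=\int_{N_i}y_i.
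\]

We check \eqref{eq:hyp} for cluster $i$, dropping the index from $D,P,\theta,Y$. By \eqref{eq:T} we have $P+Y\ge\int q_i$, so the second inequality of \eqref{eq:hyp} follows from \eqref{eq:q}. The first is trivial if $\theta=\kappa(D)$. Otherwise put $C=N_i\cap N[u_i]$, $c=|C|$ and $y=x_{u_i}-x_i$, so that $\theta=c+2.5y$. By \eqref{eq:two} and \eqref{eq:close},
\begin{align*}
\int_C(d_{N_i}+d_{B_i}-D)&\ge1-\tfrac12(D-c)^2-\tfrac12(D-c+y)^2-cD\\
&=\theta(D-\theta)-P+y(6c-3.5D+5.75y)\\
&\ge\theta(D-\theta)-P+1.25y^2 .
\end{align*}
By \eqref{eq:close} again, $|B_i|=D+y-c\le\frac5{12}D+1.75y$. So replacing $d_{B_i}$ by $q_i'$ lowers the integral by at most $0.22(1.75y-\frac16)_+\le1.25y^2$. This proves \eqref{eq:hyp}. Proposition~\ref{pro:cluster} now gives
\begin{equation}\label{eq:cl}
\bg(D_i+\rho_i)\le\int_{N_i}(x_i+y_i(w))+\int_R\omega_i(z)\,x_z .
\end{equation}

\medskip
\noindent\textbf{Step 5:} \emph{Adding up.}

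We claim that
\begin{equation}\label{eq:split}
\sum_{i:\,w\in N_i}(x_i+y_i(w))\le
\begin{cases}0.22\,\mu(w)&\text{if }w\in L,\\ x_w+0.22(\mu(w)-1)&\text{if }w\in U\setminus L.\end{cases}
\end{equation}
Let $I=\{i:w\in N_i,\ y_i(w)>0\}$, and let $j$ be the number of elements of $I$. Each $i\in I$ satisfies $x_i+y_i(w)\le x_w$, and each other index contributes less than $0.148$. If $w\in L$, then $j=0$ by (C), and the claim holds. For $w\in U\setminus L$ the claim follows from (D) when $j=0$, and it is clear when $j=1$.

Let $j\ge2$, and put $\zeta_i=\max\{q_i(w),q_i'(w)\}$. For $i\in I$ we have $x_i+y_i(w)=d_{N_i}(w)+\zeta_i-1$. So it suffices to show that
\[
\Omega:=\sum_{i\in I}\bigl(d_{N_i}(w)+\zeta_i\bigr)-d_V(w)\le1.22(j-1).
\]
Note that $q_i'(w)\le\frac7{12}+x_i<0.732$.

Suppose that $\zeta_i=q_i(w)$ for some $i\in I$. The numbers $q_i(w)$ count disjoint sets of satellites adjacent to $w$, and the satellites in $U$ have weight $\ell$. Hence $\Omega\le\sigma+\ell+0.732(j-1)\le1.22(j-1)$ by Step 2.

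Otherwise $\zeta_i=q_i'(w)>0$ for all $i\in I$. Let $l=\max I$. As $u_l$ is close to $v_l$ and is not rich,
\[
\Bigl|B_l\cap\bigcup_{i\in I}N_i\Bigr|\le c_{u_l}-d_{N_l}(u_l)\le\tfrac5{12}-x_l .
\]
Hence $\Omega\le\sigma+\frac5{12}-x_l+(j-1)(\frac7{12}+x_l)\le1.22(j-1)$. This proves \eqref{eq:split}.

Since $|W|<1.61$, \eqref{eq:values} gives $X(W)\ge0.148|W|\ge\bg(|W|)$. Summing \eqref{eq:cl} over $i$ and using \eqref{eq:split}, we obtain
\[
\bg(|W|)+\sum_i\bg(D_i+\rho_i)\le X(W)+X(U\setminus L)+X(R)+0.22(\sigma+\ell)=X+0.22(\sigma+\ell).
\]
By Step 1, at most $a$ of the arguments of $\bg$ here are nonzero. Their sum is
\[
|W|+|U|+\sigma+|R|=a+b+\sigma+\ell.
\]
Proposition~\ref{pro:convex}(ii) with $\Gamma=\sigma+\ell$ gives $X\ge\Lambda$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t>1$ with $\binom t2=d\binom n2$. Then $t=\sqrt d\,n+O(1)$, and for large $n$ we have $t\ge2$ and $n\ge2(\lceil t\rceil+1)$. The graph with edge set $\partial\F$ is $t$-admissible. Conversely, the triangles of a $\lceil t\rceil$-admissible graph $G$ form a triple system with minimum degree at least $d\binom n2$ and with at most $e(G)$ pairs in its shadow.

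As a function of $a+b\in[2,\infty)$, the quantity $\Lambda$ is bounded and Lipschitz, because it tends to zero at the integers from both sides and $g'$ is bounded on $[1,3/2]$. So for both $t$ and $\lceil t\rceil$, the right side of \eqref{eq:main} equals $(\sqrt d+d\Lambda)\binom n2+O(n)$, with $\Lambda$ evaluated at $a+b=1/\sqrt d$. At this point
\[
\sqrt d+d\,a\,g\Bigl(1+\frac ba\Bigr)=\frac1{2a}+\sqrt{\frac{4d-a^{-2}}{12}},\qquad
\sqrt d+d\,\vp(b)=(a+1)d-\bigl((a+1)\sqrt d-1\bigr)^2 .
\]
Both assertions now follow from Theorem~\ref{thm:G}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:G2}, an extremal graph has $X\le a\gamma(b_0/a)+o(1)$ as $t\to\infty$. Deleting a component $K_{t+1}$ leaves $X$ unchanged and replaces $a$ by $a-1$. So a graph with such a component has
\[
X\ge\min\bigl\{(a-1)\gamma\bigl(b_0/(a-1)\bigr),\ \vp(b_0)\bigr\}-o(1).
\]
This follows from Theorem~\ref{thm:G} if $a\ge3$, and from the second case of Theorem~\ref{thm:FZ} if $a=2$. The first term of the minimum exceeds $a\gamma(b_0/a)$, by strict convexity if $a\ge3$ and by \eqref{eq:gamma} if $a=2$. So does the second, since $\vp(b_0)\ge0.4b_0>0.386b_0\ge a\gamma(b_0/a)$.
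\end{proof}

\section{Concluding remarks}
Theorems~\ref{thm:FZ} and~\ref{thm:main} answer Problem~\ref{prob} for $k=3$ and every $d$, up to $O(n)$. The problem remains open for $k\ge4$.

The optimal construction switches exactly once for each $a\ge2$. Indeed, on $(0,2/3]$ the ratio $a\,g(1+b/a)/b$ increases with $b$, while $\vp(b)/b$ decreases. So there is a unique $b_a\in(0.614,2/3)$ such that the first term in $\Lambda$ is the smaller one for $0<b<b_a$, and the second is the smaller one for $b_a<b<1$. Since $g'(1)=1/3$, we have $b_a\to2/3$ as $a\to\infty$.

For integer $t$ and $b\ge b_a$, Theorem~\ref{thm:G} gives the minimum number of edges exactly. For $0<b<b_a$ it does not. Rounding in the components of $G_2$ then matters, and the error $O(n)$ in \eqref{eq:G2} exceeds the second term of \eqref{eq:main} once $n$ is much larger than $t^2$. It would be interesting to know the exact value in this range, and to locate the transition between Corollary~\ref{cor} and the isolated cliques found in \cite{LLZ1,LLZ2}.

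\begin{thebibliography}{99}
\bibitem{ACN} N. Ailon, M. Charikar and A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} 55 (2008).
\bibitem{CL} D. Chakraborti and P.-S. Loh, Extremal graphs with local covering conditions, \emph{SIAM J. Discrete Math.} 34 (2020).
\bibitem{CD} T.-W. Chao and Z. Dong, A simple proof of the Gan--Loh--Sudakov conjecture, \emph{Electron. J. Combin.} 29 (2022).
\bibitem{Cha} Z. Chase, The maximum number of triangles in a graph of given maximum degree, \emph{Adv. Comb.} (2020).
\bibitem{CGLTY} Y.-H. Chen, S.-C. Gong, C. Lu, Z. Tu and L.-T. Yuan, The maximum number of triangles in regular graphs, arXiv:2610.39461.
\bibitem{FZ} Z. F\"uredi and Y. Zhao, Shadows of 3-uniform hypergraphs under a minimum degree condition, \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{HZZ} J. Han, C. Zang and Y. Zhao, Minimum vertex degree thresholds for tiling complete 3-partite 3-graphs, \emph{J. Combin. Theory Ser. A} 149 (2017).
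\bibitem{Kat} G. O. H. Katona, A theorem of finite sets, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.
\bibitem{Kru} J. B. Kruskal, The number of simplices in a complex, in: \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963.
\bibitem{LLZ1} H. Liu, M. Lu and Y. Zhang, A quadratic vertex threshold for isolated cliques in the minimum degree Kruskal--Katona problem for 3-uniform hypergraphs, arXiv:2605.02594.
\bibitem{LLZ2} H. Liu, M. Lu and Y. Zhang, Shadows of uniform hypergraphs under a minimum degree condition, arXiv:2605.02610.
\bibitem{Lov} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.
\end{thebibliography}

\end{document}
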